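# Limits on the Transfer and Measurement of Nuclear Spins in a Solid-State Quantum Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the state of two ³¹P nuclear spins can be passed to electrons when the hyperfine constant $A$ carries white noise of spectral density $S_A$. Over all spin-conserving protocols, including those with polarized auxiliary spins, measurements and feedback, the least infidelity of the transfer is exactly $\sigma/[2(1+\sigma)]$, where $\sigma=S_A/\sqrt{S_A^2+\hbar^2A^2}$. An explicit protocol approaches this value at every noise strength. It distinguishes the nuclear singlet from the triplet with the same error, and no protocol in the class can lower that error by more than a factor of three. For Kane's two-electron device, the minimum measurement error over all exchange pulses is $1.66\,S_A/\hbar A$ to leading order. A 7.7 ns pulse comes within 3% of it.

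## I. INTRODUCTION

In Kane's quantum computer [1], information is stored in the nuclear spins of phosphorus donors in silicon. The A-gates set the hyperfine couplings, and a J-gate sets the exchange between neighboring electrons. For readout, a nuclear singlet is converted into an electron singlet, which is detected through its charge.

Berman, Campbell, Doolen and Nagaev [2] simulated this conversion for a linear ramp of $J$ with white noise on the A-gates. They found a nonadiabatic error that decays at the rate $5.7\times10^5\ {\rm s}^{-1}$, and a minimum total error of order $10^{-6}$, proportional to $S_A$. Their calculation leaves open how much of this error is unavoidable.

Later work answers related questions. Without noise, the fastest passage through an avoided crossing is a resonant pulse [3]. The first-order noise sensitivity of two-level inversion has been minimized for several noise models [4]. Single nuclei are now read by repeated microwave pulses [5], which measure $I_z$ and require more than gate control.

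The closest results to ours are those of Khaneja and coworkers [6,7] for spins with scalar coupling $J$ and auto- and cross-correlated relaxation rates $k_a$ and $k_c$. Their optimal transfer amplitude is $\sqrt{1+\zeta^2}-\zeta$, with $\zeta^2=(k_a^2-k_c^2)/(J^2+k_c^2)$. Our amplitude equations have the form of theirs at $k_a=k_c$, where they find no loss. Their solution, however, shelters both amplitudes from relaxation, and gates acting on electrons cannot shelter the nuclear one. We borrow their method of return functions and their idea of storing amplitude in a protected state. Transfer through a dark state is also an established idea [8].

In this article we optimize over entire classes of protocols. Define

$$k=\frac{S_A}{\hbar A},\qquad \sigma=\frac{k}{\sqrt{1+k^2}} .$$

Let $F$ be the entanglement fidelity of transferring the nuclear singlet–triplet qubit to the electrons. Let $\epsilon$ be the larger of the two error probabilities in distinguishing these two states. For the protocols defined in Sec. II and every $k$, we prove

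$$\sup F=1-\frac{\sigma}{2(1+\sigma)},\tag{1}$$

$$\frac{\sigma}{3(2+\sigma)}\le\inf\epsilon\le\frac{\sigma}{2(1+\sigma)}.\tag{2}$$

For the device of Ref. [2], with an arbitrary $J(t)$ of arbitrary duration, we prove that as $k\to0$

$$\inf\epsilon=[C+o(1)]\,k,\qquad C=\frac14\int_0^1\frac{3+3x^2+2x^3}{1+x}\sqrt{\frac{3+x}{x(2+x+x^2)}}\;dx\approx1.66 .\tag{3}$$

## II. HAMILTONIAN, STATES AND PROTOCOLS

The Hamiltonian is [2]

$$H=2\mu_BB(S_{1z}+S_{2z})-2g_n\mu_nB(I_{1z}+I_{2z})+4\sum_{i=1,2}A_i\,{\bf S}_i\!\cdot\!{\bf I}_i+4J\,{\bf S}_1\!\cdot\!{\bf S}_2 .$$

We take independent gate fluctuations with $\overline{\delta A_i(t)\delta A_j(t')}=\tfrac12S_A\delta_{ij}\delta(t-t')$. Write $4{\bf S}_i\cdot{\bf I}_i=1-4\Pi_i$, where $\Pi_i$ projects on the electron–nuclear singlet of donor $i$. The master equation of Ref. [2] then reads

$$\dot\rho=-\frac i\hbar[H,\rho]+\kappa\sum_i\Big(\Pi_i\rho\Pi_i-\tfrac12\{\Pi_i,\rho\}\Big),\qquad\kappa=\frac{8S_A}{\hbar^2}.\tag{4}$$

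We put $\Omega=4A/\hbar$, so that $\kappa=2k\Omega$.

A *protocol* may use finitely many auxiliary electron spins, which have no hyperfine coupling and no noise. All electrons start with spin down. The protocol may:

- apply any Hamiltonian or instantaneous unitary to the electrons that conserves their total $S_z$;
- at finitely many times, make any measurement on the electrons whose Kraus operators conserve that quantity;
- choose all later operations, and the couplings $0\le A_i(t)\le A$, according to the outcomes;
- finish with an unrestricted operation on the electrons and the measurement record.

The noise strength $\kappa$ is fixed. The class includes exchange pulses, local Zeeman shifts, singlet detection, and replacement of an electron by a fresh one.

Let $|n_i\rangle$, $|e_i\rangle$ and $|m_i\rangle$ be the states whose only up spin is nucleus $i$, donor electron $i$, or auxiliary spin $i$. The inputs lie in the span of $|n_1\rangle$ and $|n_2\rangle$, so exactly one spin is up at all times. A subscript $\pm$ denotes the symmetric or antisymmetric combination. Thus $|n_-\rangle$ is the nuclear singlet and $|n_+\rangle$ the triplet. In this sector

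$$\Pi_i=|s_i\rangle\langle s_i|,\qquad |s_i\rangle=(|n_i\rangle-|e_i\rangle)/\sqrt2 .$$

We expand the solution of (4) in the number of *jumps*, that is, of factors $\kappa\Pi_i\rho\Pi_i$ [9]. Before the first jump, the amplitudes $\alpha_i$ of $|n_i\rangle$ and $\beta_i$ of $|e_i\rangle$ obey, up to an overall phase,

$$\dot\alpha_i=g_i(\beta_i-\alpha_i),\qquad \dot\beta_i=g_i(\alpha_i-\beta_i)+\text{control},\qquad g_i=\frac\kappa4-\frac{2iA_i}{\hbar}.\tag{5}$$

The control includes the Zeeman and exchange terms and acts unitarily on the electronic amplitudes. At full coupling,

$$g_i=g=|g|(\sigma-i\bar\sigma),\qquad\bar\sigma=\sqrt{1-\sigma^2}.$$

When measurements are made, we stack the unnormalized no-jump vectors of all records into one vector $\psi$. Let $\alpha$ and $\beta$ collect its components $\alpha_i$ and $\beta_i$. Put $a=\|\alpha\|$, and let $R\ge\|\beta\|$ be the norm of all electronic components, auxiliary ones included.

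Every control or Kraus operator multiplies $|n_1\rangle$ and $|n_2\rangle$ by the same scalar, because all electrons are down in both states. Hence controls and measurements preserve $\|\alpha_1\|$, $\|\alpha_2\|$ and $R$. These norms are Lipschitz in time, and differential inequalities for them hold almost everywhere.

## III. DYNAMICS OF THE OPTIMAL TRANSFER

### A. A quantity that cannot increase

Consider

$$V=a^2+R^2-\frac{\sigma}{1+\sigma}\,[\max(a-R,0)]^2 .$$

We show that $\dot V\le0$ in every protocol. Let $G$ be the diagonal matrix of the $g_i$ over all records. Then ${\rm Re}\,G=\sigma|g|$ and $\|{\rm Im}\,G\|\le\bar\sigma|g|$. Equation (5) gives

$$\frac d{dt}(a^2+R^2)=-2\sigma|g|\,\|\beta-\alpha\|^2,\tag{6}$$

which settles the case $a\le R$.

For $a>R$, put $u=\alpha/a$ and $b=\beta/R$, with $b=0$ if $R=0$. Define

$$z_1={\rm Re}\langle u,b\rangle,\qquad z_2=\|b-z_1u\|,\qquad z=\sqrt{z_1^2+z_2^2}=\|b\|\le1 .$$

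Since $\langle u,({\rm Im}\,G)u\rangle$ is real, $|{\rm Im}\langle u,({\rm Im}\,G)b\rangle|\le\bar\sigma|g|z_2$. Therefore

$$\dot R-\dot a=-{\rm Re}\langle u+b,\,G(Rb-au)\rangle\le|g|\Big\{\sigma\big[a-Rz^2+(a-R)z_1\big]+\bar\sigma(a+R)z_2\Big\}.$$

Combine this with (6) and $\|\beta-\alpha\|^2=a^2+R^2z^2-2aRz_1$. The result is $\dot V\le-2\sigma|g|\Phi/(1+\sigma)$, where

$$\Phi=(R^2+\sigma aR)z^2+(a^2+\sigma aR)-\big[2aR+\sigma(a^2+R^2)\big]z_1-\bar\sigma(a^2-R^2)z_2 .$$

The coefficients of $z_1$ and $z_2$ satisfy

$$\big[2aR+\sigma(a^2+R^2)\big]^2+\bar\sigma^2(a^2-R^2)^2=(a^2+R^2+2\sigma aR)^2 .$$

The Cauchy–Schwarz inequality now gives

$$\Phi\ge(1-z)\big[a^2+\sigma aR-(R^2+\sigma aR)z\big]\ge0 .$$

Initially $a=1$ and $R=0$, and at all times $R^2\le V$. For every normalized input, therefore,

$$R^2\le\frac1{1+\sigma}.\tag{7}$$

### B. Upper bound on the fidelity

The whole protocol, including the final decoding, is a qubit channel with Kraus operators $K$. They satisfy $\sum{\rm Tr}\,K^\dagger K=2$, and $F=\frac14\sum|{\rm Tr}\,K|^2$.

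A history containing a jump contributes operators of rank at most one, because $\Pi_i$ has rank one. So does a no-jump history that ends with the flip on a nucleus, since the electrons are then all down. For these operators $|{\rm Tr}\,K|^2\le{\rm Tr}\,K^\dagger K$.

For the remaining operators, $|{\rm Tr}\,K|^2\le2\,{\rm Tr}\,K^\dagger K$. Their total weight $\sum{\rm Tr}\,K^\dagger K$ is the sum of $R^2$ over the inputs $|n_1\rangle$ and $|n_2\rangle$. By (7),

$$F\le\frac14\Big(2+\frac2{1+\sigma}\Big),$$

which is the upper bound in (1).

### C. A protocol that approaches the bound

We operate the two donors separately and identically, with $A_i=A$, and drop the index $i$. Let $\delta(t)$ be the detuning of $|e\rangle$ from $|n\rangle$. By (5), the ratio $w=\beta/\alpha$ obeys

$$\dot w=g(1-w^2)-i\delta w.\tag{8}$$

**Step 1: approach the dark state $w=1$.** Apply

$$\delta(t)=-4|g|\,{\rm sech}(2|g|t+\xi),\qquad\tanh\xi=\sigma.\tag{9}$$

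The solution is $w=re^{-i\varphi}$, with

$$r=\tanh|g|t,\qquad e^{i\varphi}=\frac{2r+(1+r^2)(\sigma+i\bar\sigma)}{D},\qquad D=1+r^2+2\sigma r .$$

To verify it, note that $\cos\varphi=\tanh(2|g|t+\xi)$, so $\dot\varphi=-2|g|\sin\varphi$ and $\delta=-4|g|\sin\varphi$. Direct multiplication gives $g(w^{-1}-w)=\dot r/r-2i|g|\sin\varphi$, and (8) follows. Similarly,

$$\Gamma\equiv2\,{\rm Re}\,[g(1-w)]=\frac{2|g|(1-r^2)(\sigma+r)}{D}=\frac{\dot D}{D},\qquad|1-w|^2=\frac{(1-r^2)^2}{D}.$$

Hence $a^2=1/D$ and $R^2=r^2/D$. We stop at some $r<1$.

**Step 2: extract the amplitude at fixed $w$.** Hold $w$ constant by rotating the surplus electronic amplitude into $|m\rangle$. Then $a^2$ decays at the rate $\Gamma$. By (6), the fraction of the outflow that reaches the electrons without a jump is

$$f=1-\frac{2\sigma|g|\,|1-w|^2}{\Gamma}=\frac{r(1+\sigma r)}{\sigma+r}\le1 .$$

Since $R$ grows and $a$ falls, the required amplitude $|\beta|=ra$ never exceeds $R$.

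This step is a limit of allowed operations. Restore $w$ by a rotation of $|e\rangle$ and $|m\rangle$ after each short interval $\Delta t$. Each interval multiplies $a^2$ by $1-\Gamma\Delta t+O(\Delta t^2)$ and adds $a^2[f\Gamma\Delta t+O(\Delta t^2)]$ to $R^2$. Letting $\Delta t\to0$, we obtain after a time $t_2$

$$R^2=\frac{r^2+f(1-e^{-\Gamma t_2})}{D}=\frac r{\sigma+r}-\frac{fe^{-\Gamma t_2}}D .$$

**Step 3: collect the remainder.** Rotate all electronic amplitude into $|m\rangle$ and hold resonance for a time $\pi/\Omega$. By (5), this transfers a fraction $(1+e^{-\pi k})^2/4\ge1-\pi k$ of the remaining $a^2$. Rotate that amplitude into $|m\rangle$ too. Then

$$1-R^2\le\frac\sigma{\sigma+r}+\frac{\pi k}{D}\,e^{-\Gamma t_2}.\tag{10}$$

Taking $t_2\to\infty$ and then $r\to1$ saturates (7).

It remains to include the jumps. A flip never leaves the side on which it started, so every jump annihilates the coherence between the two sides. The operator $|n_1\rangle\langle n_2|$ therefore yields $|m_1\rangle\langle m_2|$ with coefficient exactly $R^2$.

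Measure the two auxiliary spins in the singlet–triplet basis, and guess at random if both are down. For either input the error is $(1-R^2)/2$. This proves the upper bound in (2).

For the transfer, append further resonant pulses, each preceded by a swap of the donor electron with a fresh spin. By (4), each pulse removes a fraction $(1+e^{-\pi k})/2$ of the nuclear population. Decode $|m_i\rangle$ coherently as $|i\rangle$, and any other flip on side $i$ incoherently as $|i\rangle$. Then $F\to(1+R^2)/2$, which completes the proof of (1).

## IV. MINIMUM ERROR OF THE MEASUREMENT

Distinguishing two states might be much easier than transferring a qubit. We now show that it is not.

Let $X$ be the final image of $|n_1\rangle\langle n_2|$. The two input density matrices differ by this operator plus its adjoint, so the Helstrom bound gives $2\epsilon\ge1-\|X\|_1$.

Let $\psi^j$ be the no-jump vector for the input $|n_j\rangle$, and put $\eta_i^j=\|\Pi_i\psi^j\|$. Split $X$ according to the first jump. A channel cannot increase the trace norm of any operator, so for a protocol of duration $T$

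$$\|X\|_1\le\|\psi^1(T)\|\,\|\psi^2(T)\|+\kappa\sum_i\int_0^T\eta_i^1\eta_i^2\,dt .$$

Conservation of probability gives $\|\psi^j(T)\|^2+\kappa\sum_i\int_0^T(\eta_i^j)^2dt=1$. Together these relations imply

$$\epsilon\ge\frac\kappa4\sum_i\int_0^T(\eta_i^1-\eta_i^2)^2dt\ge\frac\kappa8\int_0^T\big[(\eta_1^1-\eta_2^1)+(\eta_2^2-\eta_1^2)\big]^2dt.\tag{11}$$

We may take $T$ as large as we wish, because a finished protocol can store its electrons in fresh auxiliary spins and wait.

Take the input $|n_1\rangle$ and put $\theta=|g|t$. Equation (5) gives $\dot R\le|g|$, so $\|\beta_1\|+\|\beta_2\|\le\sqrt2\,\theta$. It also gives

$$\frac{d\|\alpha_1\|}{d\theta}\ge-\sigma-\|\beta_1\|,\qquad\frac{d\|\alpha_2\|}{d\theta}\le\|\beta_2\| .$$

Since $\sqrt2\,\eta_i^1=\|\alpha_i-\beta_i\|$, we find for $\theta\le1/2$

$$\sqrt2\,(\eta_1^1-\eta_2^1)\ge1-\sigma\theta-\frac{\theta^2}{\sqrt2}-\sqrt2\,\theta\ge1-(2+\sigma)\theta .$$

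The other input obeys the same estimate with the donors interchanged. Using $\kappa=4\sigma|g|$ in (11),

$$\epsilon\ge\sigma\int_0^{1/(2+\sigma)}[1-(2+\sigma)\theta]^2\,d\theta=\frac\sigma{3(2+\sigma)} .$$

This proves (2). Its two sides differ by at most a factor of three, and we have not closed this gap in general. It does close for protocols that never move a flip between the two sides before the final operation. For those, jumps contribute nothing to $X$, and (7) gives $\|X\|_1\le1/(1+\sigma)$. The protocol of Sec. III is then exactly optimal for the measurement as well.

The restriction on the controls is essential. Suppose the electrons could be prepared along $-x$ and made to precess at the nuclear frequency. Then $N$ resonant swaps, each followed by electron detection and reset, would miss a nucleus pointing along $+x$ with probability $[(1-e^{-\pi k})/2]^N$. They would never give a false signal. Because the sign of $I_{1x}I_{2x}$ distinguishes the two inputs, this repeated readout, in the spirit of Ref. [5], would have no error floor.

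## V. MEASUREMENT WITH THE J-GATE ALONE

We return to the device of Ref. [2], with $A_1=A_2=A$, no auxiliary spins, and one final test for the electron singlet $|e_-\rangle$. The detuning of $|e_-\rangle$ from $|n_-\rangle$ is

$$\delta=4(J_0-J)/\hbar,\qquad J_0=(\mu_B+g_n\mu_n)B/2 .$$

The evolution preserves the identity operator. The probabilities of reaching $|e_-\rangle$ from $|n_-\rangle$ and from $|n_+\rangle$ therefore sum to at most one. So $\epsilon$ is the failure probability for the singlet input, which is the error studied in Ref. [2].

### A. Lower bound for every pulse

By symmetry, $\rho$ is a direct sum of symmetric and antisymmetric blocks. Write the antisymmetric block as $(p+{\bf v}\cdot\boldsymbol\tau)/2$, with Pauli matrices $\boldsymbol\tau$ and with $|n_-\rangle$ at the north pole. Put $q={\rm Tr}\,(\Pi_1+\Pi_2)\rho$. Equation (4) gives

$$\dot p=\frac\kappa2(v_x-p+q),\qquad\dot{\bf v}=(\Omega,0,-\delta)\times{\bf v}-\frac\kappa2{\bf v}+\frac\kappa2(p-q)\,\hat{\bf x}.$$

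Write ${\bf v}=\ell(\sin\Theta\cos\varphi,-\sin\Theta\sin\varphi,\cos\Theta)$ and $x=\sin\Theta\cos\varphi$. The larger eigenvalue of the block is $\lambda=(p+\ell)/2$, and

$$\dot\lambda=-\frac\kappa4(1-x)(2\lambda-q),\qquad\dot\Theta=\Omega\sin\varphi+\frac{\kappa(p-q)}{2\ell}\cos\Theta\cos\varphi.\tag{12}$$

Assume $\epsilon<1/2$ and put $\Lambda=1-2\epsilon$. By (12), $\lambda$ cannot increase while it exceeds $1/2$, and $\lambda(T)\ge1-\epsilon$. Hence $\ell\ge2\lambda-1\ge\Lambda$ throughout. Using $q\le\lambda(1-x)/2+1-\lambda$, we obtain

$$\dot\lambda\le-k\Omega\Lambda\,c(x),\qquad c(x)=\frac{(1-x)(3+x)}4.\tag{13}$$

Define

$$\mu(\Theta)=\inf_{0<\varphi<\pi}\frac{c(\sin\Theta\cos\varphi)}{\sin\varphi},\qquad W(\Theta)=\int_0^\Theta\mu,\qquad C=W(\pi).$$

The choice $\cos\varphi=\sin\Theta$ shows that $\mu\le|\cos\Theta|$. Also $|p-q|\le1$ and $\cos^2\Theta\le1-x^2\le2c(x)$. Equation (12) therefore gives $dW/dt\le\Omega(1+2k/\Lambda)\,c(x)$.

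Put $k'=k\Lambda/(\Lambda+2k)$ and $\vartheta=\pi-\Theta(T)$. Integrating (13) yields $1-\lambda(T)\ge\Lambda k'(C-\vartheta)$, and so

$$\epsilon=1-\lambda(T)+\ell(T)\sin^2\frac\vartheta2\ge\Lambda\Big[k'(C-\vartheta)+\frac{\vartheta^2}{\pi^2}\Big]\ge\Lambda\Big[Ck'-\frac{\pi^2k^2}4\Big].$$

Thus $\epsilon\ge Ck-O(k^2)$, uniformly in the pulse and its duration.

### B. Attainment and value of the constant

Take a pulse that carries $|n_-\rangle$ to $|e_-\rangle$ without noise. On its trajectory $\langle\Pi_i\rangle=(1-x)/4$. To first order, (4) removes probability from this trajectory at the rate $\kappa\sum_i\langle\Pi_i\rangle(1-\langle\Pi_i\rangle)=k\Omega\,c(x)$. The dissipator has induced trace norm at most $\kappa$, so Duhamel's formula gives

$$\Big|\epsilon-k\int_0^T\Omega\,c(x)\,dt\Big|\le\tfrac12(\kappa T)^2.\tag{14}$$

Any smooth path $\varphi(\Theta)\in(0,\pi)$ equal to $\pi/2$ near the poles is realized in finite time by

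$$\dot\Theta=\Omega\sin\varphi,\qquad\delta=\dot\varphi-\Omega\cot\Theta\cos\varphi .$$

Follow the minimizer that defines $\mu$, modified on short intervals near the poles and the equator. The integral in (14) then comes arbitrarily close to $C$. This proves $\inf\epsilon=[C+o(1)]k$.

To evaluate $C$, minimize $c(x)\sin\Theta/\sqrt{\sin^2\Theta-x^2}$ over $|x|<\sin\Theta$. The unique stationary point has $x\in(0,1)$ and satisfies

$$\sin^2\Theta=\frac{x(3+x^2)}{2(1+x)},\qquad\mu=\frac14\sqrt{(1-x)(3+x)(3+x^2)} .$$

Changing variables from $\Theta$ to $x$ in $C=2\int_0^{\pi/2}\mu\,d\Theta$ gives (3). The quoted decimal follows by hand from Simpson's rule in $\sqrt x$. Since the minimizer has $x\ge0$, we also have $\mu\ge\frac34|\cos\Theta|$, and hence $C\ge3/2$.

### C. Explicit pulses and estimates

The noiseless form of (9) provides a nearly optimal pulse. Choose $t_1\ge0$, and put $y=\tanh\Omega t_1$ and $T=2t_1+(2/\Omega)\,{\rm arccot}\,y$. Apply

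$$J(t)=J_0+\begin{cases}2A\,{\rm sech}\,\Omega t,&0\le t\le t_1,\\0,&t_1<t<T-t_1,\\-2A\,{\rm sech}\,\Omega(T-t),&T-t_1\le t\le T.\end{cases}\tag{15}$$

In the first interval $\sin\Theta=\cos\varphi=\tanh\Omega t$. The second rotates the state at constant $x=y^2$ to its mirror image in the equator, and the third mirrors the first. Equation (14) gives

$$\epsilon=\frac k2\Big[3y+\frac{y^3}3+(1-y^2)(3+y^2)\,{\rm arccot}\,y\Big]+O(\kappa^2T^2).$$

The coefficient of $k$ is $3\pi/4$ for the resonant pulse ($y=0$) and tends to $5/3$ as $y\to1$.

Two auxiliary spins allow exchange gates alone to beat every $J(t)$. Exchange between the donor electrons, together with equal exchange between each donor electron and its auxiliary spin, generates all unitaries on the span of $|e_-\rangle$ and $|m_-\rangle$. The antisymmetric amplitudes obey (5), so Steps 1–3 apply to them. A single test for $|m_-\rangle$ then has error at most $1-R^2\to\sigma/(1+\sigma)$. The triplet input is covered by the argument at the start of this section.

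For the parameters of Ref. [2], $A/h=2.9\times10^7$ Hz and $S_A/h^2=3.5\times10^{-3}$ Hz, we have $k=7.6\times10^{-10}$. We read $S_A$ as a one-sided density; another convention rescales $k$ by a constant. The formulas above give the following values.

| Protocol | Duration | $\epsilon/k$ | $\epsilon$ |
|---|---|---|---|
| Linear ramp, as reported in [2] | tens of μs | | $\sim10^{-6}$ |
| Resonant pulse [3] | 4.3 ns | 2.36 | $1.8\times10^{-9}$ |
| Pulse (15), $\Omega t_1=2$ | 7.7 ns | 1.71 | $1.29\times10^{-9}$ |
| Infimum over all $J(t)$ | | 1.66 | $1.26\times10^{-9}$ |
| Exchange only, two auxiliary spins | limiting | $\le1$ | $\le7.6\times10^{-10}$ |
| Sec. III, $r=0.9$, $\Gamma t_2=3$ | 52 ns | $\le0.60$ | $\le4.6\times10^{-10}$ |
| Sec. III | limiting | $1/2$ | $3.8\times10^{-10}$ |
| Lower bound for all protocols | any | $1/6$ | $1.3\times10^{-10}$ |

Most of the gain over the ramp comes from working at resonance. The protocol of Sec. III lowers the error of the resonant pulse by a further factor of $3\pi/2$.

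These values describe A-gate noise alone. They assume calibrated controls, ideal detection, and product-state inputs; the $J=0$ eigenstates used in Ref. [2] differ from these inputs by an amplitude of about $10^{-3}$. Other imperfections would probably dominate in a real device. The bounds (1) and (2) give the limit that the hyperfine noise still imposes once those imperfections are removed.
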